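\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

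\title[Symmetric chains and asymptotic regularity]{The Artin--Rees lemma, symmetric chains of ideals, and asymptotic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 13A50; Secondary 13D02, 13E05}
\keywords{Symmetric ideals; Castelnuovo--Mumford regularity; Artin--Rees lemma; Local cohomology; FI-modules}

\begin{document}

\begin{abstract}
Let $k$ be a field, and let $I_n\subseteq R_n=k[x_1,\dots,x_n]$, $n\ge1$, be a non-zero chain of proper homogeneous ideals which is invariant under the symmetric groups. Let $\omega$ be the least integer such that some $I_n$ contains a non-zero polynomial of degree at most $\omega$ in every variable. When $\chr k=0$, we prove that $\reg(I_n)=(\omega-1)n+c$ for a constant $c$ and all $n\gg0$. This settles the regularity conjecture of Le, Nagel, Nguyen and R\"omer for symmetric chains in one row of variables in characteristic zero. Moreover, for fixed $i$ and $e$, the dimension of $H^i_{\fm}(R_n/I_n)_{(\omega-1)n+e}$ is eventually a polynomial in $n$. When $\chr k=p>0$, both statements hold on each residue class modulo a power of $p$. The results extend to finitely generated graded FI-modules of bounded Krull dimension. As applications, we describe the last entry in the last row of the Betti table, and we prove the companion conjecture on projective dimension when $\chr k=0$ and $\omega=1$.
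\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field, and let $R_n=k[x_1,\dots,x_n]$ carry the standard grading. A \emph{symmetric chain} is a sequence $I$ of homogeneous ideals $I_n\subseteq R_n$ such that $\sigma(I_m)\subseteq I_n$ for all $m\le n$ and $\sigma\in\Sym(n)$. By a theorem of Cohen \cite{Co67} (see also \cite{AH07}), such a chain is generated by the orbits of finitely many polynomials. One therefore hopes that it behaves as regularly as the powers of a homogeneous ideal, whose Castelnuovo--Mumford regularity is eventually linear by \cite{CHT99,Ko00}. Le--Nagel--Nguyen--R\"omer conjectured in \cite[Conj.~1.1]{LNNR21} that $\reg(I_n)$ is a linear function of $n$ for all $n\gg0$. In \cite{LNNR20}, they made the same prediction for the projective dimension. Their formulation also allows several rows of variables, and chains which are invariant only under increasing maps. This article concerns symmetric chains in one row, which is the form of the conjecture stated in \cite{Ga24}.

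In \cite{LNNR21}, a linear upper bound for $\reg(I_n)$ was obtained, and the conjecture was verified in several cases, including Artinian ideals. Murai \cite{Mu20} and Raicu \cite{Ra21} proved it for symmetric chains of monomial ideals, and found the slope. For monomial chains invariant under increasing maps, see Le--Nguyen \cite{LN22} and Hoang--Nguyen--Tran \cite{HNT22}. For chains invariant under the general linear groups, the conjecture follows from work of Sam--Snowden \cite{SS16} in characteristic zero, and is a theorem of Ganapathy \cite{Ga24} in positive characteristic. Nagpal--Snowden--Yu \cite{NSY25} described the symmetric modules on which a fixed power of every variable vanishes. These results rely on a torus action or on nilpotence of the variables, and a general symmetric chain has neither.

The slope of the regularity turns out to be governed by the following number.

\begin{definition}
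Let $I$ be a non-zero symmetric chain of proper ideals. Then $\omega(I)$ is the least $r$ such that some $I_n$ contains a non-zero polynomial of degree at most $r$ in each variable.
\end{definition}

\begin{example}
\begin{enumerate}[\rm (1)]
\item For monomial ideals, $\omega(I)$ is the minimum, over all monomials in the chain, of the largest exponent. This is the invariant used in \cite{Mu20,Ra21}.
\item The chain generated by $x_1x_2+x_3^2$ contains $x_1x_2-x_1x_4$, so $\omega(I)=1$.
\item Let $k$ be infinite, and let $I_n$ be the ideal of the points having at most $r$ distinct coordinates. The chain contains a Vandermonde determinant of size $r+1$. No non-zero polynomial of degree less than $r$ in each variable vanishes on $B^n$ when $|B|=r$. Hence $\omega(I)=r$.
\end{enumerate}
\end{example}

Our main result needs no hypothesis on the generators or on the dimension.

\begin{theorem}[See Theorems~\ref{th:main} and \ref{th:appl}]\label{th:intro}
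Let $I$ be a non-zero symmetric chain of proper ideals, and set $\omega=\omega(I)$. If $\chr k=0$, then there is an integer $c$ such that
\[
\reg(I_n)=(\omega-1)n+c\quad\text{for all } n\gg0,
\]
and for fixed $i$ and $e$, the function $\dim_kH^i_{\fm}(R_n/I_n)_{(\omega-1)n+e}$ is eventually a polynomial in $n$. If $\chr k=p>0$, then each of these assertions holds on every residue class modulo a suitable power of $p$.
\end{theorem}

The proof adapts the method of Dey--Ghosh--Pramanik--Puthenpurakal--Sahoo \cite{DGPPS}. For a coherent functor $F$, they use the Artin--Rees lemma to write $F(M/J^nN)$ as $(U+J^{n-d}V)/J^{n-d}W$ with $U,V,W$ independent of $n$, and then deduce polynomial behaviour from finite generation. Our substitute for $J^{n-d}V$ is obtained from elements involving boundedly many indices by multiplying with $x_j^{\omega-1}$ for every other index $j$. Local cohomology is not coherent, but in the relevant degrees it agrees with Koszul cohomology, which is. An Artin--Rees lemma then expresses it through finitely generated data independent of $n$. Since the ring changes with $n$, two more ingredients are needed: a resolution built from Vandermonde determinants, and a rank computation for maps which, like the Koszul differential, sum over all the variables.

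We prove Theorem~\ref{th:intro} for modules. In that generality the period in characteristic $p$ is unavoidable (Example~\ref{ex:p}); we do not decide whether it occurs for ideals. The conjecture on projective dimension is obtained here only for $\omega(I)=1$ in characteristic zero.

Section~\ref{sec:main} develops the tools and ends with the theorem for modules. Section~\ref{sec:appl} draws the consequences for chains of ideals.

\section{Main results}\label{sec:main}
The goal of this section is Theorem~\ref{th:main}. We use the language of FI-modules with varying coefficients from \cite{NR19}.

\begin{notations}\label{notations}
For $s\ge0$ and a finite set $S$, let $A^s_S=k[t_1,\dots,t_s][x_j:j\in S]$, with all variables of degree one. Put $R=A^0$ and $x_S=\prod_{j\in S}x_j$. A subscript $n$ stands for $[n]=\{1,\dots,n\}$, and $\fm$ is the ideal generated by all variables of the ring at hand. An injection $\alpha:S\to S'$ acts on polynomials by $x_j\mapsto x_{\alpha(j)}$ and $t_i\mapsto t_i$.

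An \emph{FI-module} is a functor from finite sets and injections to $k$-vector spaces. An \emph{$A^s$-module} is an FI-module $M$ in which every $M_S$ is a graded $A^s_S$-module, and the maps $\alpha_*$ preserve degrees and satisfy $\alpha_*(gm)=\alpha(g)\alpha_*(m)$. Elements of $M_S$ have \emph{width} $|S|$. Submodules of finitely generated FI-modules and $A^s$-modules are finitely generated, by \cite[Thm.~A]{CEFN14} and \cite[Thm.~6.15]{NR19} respectively.

For $g\in A^s_T$ and $m\in M_S$, let $g*m\in M_{T\sqcup S}$ be the product of the images of $g$ and $m$. Thus $g$ is written in new variables. Let $g*M$ be the submodule generated by all the $g*m$. It suffices here to let $m$ run through generators of $M$.
\end{notations}

The following conventions remain in force from now on.

\begin{setup}\label{setup}
Put $p=\chr k$ if this is positive, and $p=1$ otherwise. A numerical function is \emph{$p$-polynomial} if, on each residue class modulo some power of $p$, it eventually agrees with a polynomial over $\bq$.

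Let $\Delta_r=\prod_{i<j}(x_j-x_i)\in R_r$, and let $\Delta_r^{[w]}\in R_{rw}$ be the product of $w$ copies of $\Delta_r$ in disjoint blocks of variables. The \emph{level} of a finitely generated $R$-module $M$ is the least $r\ge0$ such that $\Delta_{r+1}^{[w]}*M=0$ for some $w\ge1$, and is infinite if there is no such $r$. This vanishing persists when $r$ or $w$ grows, and passes to subquotients. If the level is $0$, then $M_n=0$ for all $n\gg0$.
\end{setup}

Products of Vandermonde determinants were used to study symmetric ideals by Nagpal--Snowden \cite{NS20}. We need a version of their observation which keeps track of degrees.

\begin{lemma}\label{lem:level}
Let $M$ be a finitely generated $R$-module.
\begin{enumerate}[\rm (1)]
\item Suppose $0\ne g\in R_w$ has degree at most $r$ in each variable, and $g*m=0$. Then $\Delta_{r+1}^{[w]}*m=0$.
\item If $M$ has finite level, then $\dim M_n$ is bounded.
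\end{enumerate}
\end{lemma}

\begin{proof}
(1) Denote the $h$th block of variables by $y_{h,0},\dots,y_{h,r}$. Choose a monomial $x_1^{e_1}\cdots x_w^{e_w}$ whose coefficient $\gamma$ in $g$ is non-zero. Cofactor expansion gives polynomials $c_{h,j}$ such that, for $0\le u\le r$, the sum $\sum_jc_{h,j}y_{h,j}^u$ is the Vandermonde determinant of the block if $u=e_h$, and is zero otherwise. Hence
\[
\sum_{j_1,\dots,j_w}c_{1,j_1}\cdots c_{w,j_w}\,g(y_{1,j_1},\dots,y_{w,j_w})=\gamma\,\Delta_{r+1}^{[w]},
\]
and the assertion follows.

(2) Suppose $\Delta_{r+1}^{[w]}*M=0$, and $M$ is generated in width at most $b$. Among any $w+b$ disjoint $(r+1)$-subsets of $[n]$, at least $w$ avoid the indices of a given generator of $M_n$. So the product of their Vandermonde determinants annihilates $M_n$. Every geometric point of the support therefore has fewer than $(r+1)(w+b)$ distinct coordinates.
\end{proof}

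A lower bound for the regularity comes from Hilbert series. Formula \eqref{eq:hilb} below is essentially contained in \cite{NR17,Na21}. For completeness, we derive it by the method of \cite{KLS17}.

\begin{proposition}\label{prop:lower}
Let $M$ be a finitely generated $R$-module such that $\dim M_n$ is bounded and $M_n\ne0$ for infinitely many $n$. Then there are integers $r\ge1$ and $c_0$ such that $M$ has level at most $r$, and $\reg(M_n)\ge(r-1)n+c_0$ for all $n\gg0$.
\end{proposition}

\begin{proof}
Let $h_n(z)$ be the Hilbert series of $M_n$. Put $\langle j\rangle=1+z+\dots+z^{j-1}$ and $\langle\infty\rangle=1/(1-z)$. We claim that there are $f_j\in\bq(z)[\nu]$, almost all zero, with
\begin{equation}\label{eq:hilb}
h_n(z)=\sum_{1\le j\le\infty}f_j(n)\langle j\rangle^n\quad\text{for all }n\gg0.
\end{equation}

By additivity, we may assume that $M$ is generated by one element of width $a$ and degree zero. Then $M=G/G'$, where $G_n$ is the free $R_n$-module on the injections $\alpha:[a]\to[n]$. Encode the monomial $x_1^{u_1}\cdots x_n^{u_n}\alpha$ by the word whose $j$th letter is $(c_j,u_j)$. Here $c_j$ is the \emph{mark} $\alpha^{-1}(j)$ if $j\in\im\alpha$, and $c_j=0$ otherwise. Order the letters, and then the words of each length, lexicographically. The set of leading words of elements of $G'$ is closed under raising an exponent and under inserting the letter $(0,0)$. By Higman's lemma \cite{Hi52}, there are finitely many words $v_1,\dots,v_g$ such that a monomial is a leading word exactly when it has a subsequence with the same entries $c$ as some $v_i$ and with exponents at least those of $v_i$.

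Read a word from left to right, matching each $v_i$ greedily. Record as the \emph{state} the set of marks seen and the number of matched letters of each $v_i$. Forbid repeating a mark or completing some $v_i$. Then $h_n(z)$ is a sum of entries of $B^n$, where the finite matrix $B$ over $\bq(z)$ records the sum of $z^u$ over the letters leading from one state to another. States never decrease, so $B$ is triangular. A letter $(c,u)$ fixes a state exactly when $c=0$ and $u$ is smaller than the exponent of every unmarked letter being awaited. Thus each diagonal entry is $0$ or some $\langle j\rangle$, which proves \eqref{eq:hilb}.

Return to the given $M$. A non-zero $f_j(n)$ has, for $n\gg0$, a fixed denominator and a non-zero numerator of constant degree in $z$. The order of the pole of $h_n$ at $z=1$ is bounded, so $f_\infty=0$. Let $r$ be the largest index with $f_r\ne0$. Then $\deg h_n=(r-1)n+c_0$ for some $c_0$ and all $n\gg0$. The minimal free resolution of $M_n$ shows that $\deg h_n\le\reg(M_n)$.

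Finally, let $m\in M_a$ be a homogeneous generator of $M$. Fix a real $z\in(0,1)$ which is not a pole of any coefficient of the $f_j$. By \eqref{eq:hilb}, one has $h_{w+a}(z)<z^{\deg m}\langle r+1\rangle^w$ for large $w$. So $g\mapsto g*m$ is not injective on the polynomials in $R_w$ of degree at most $r$ in each variable. By Lemma~\ref{lem:level}.(1), the level of $M$ is at most $r$.
\end{proof}

We next define the filtration that replaces the powers of an ideal. Multiplication by a fixed power of each new variable also appears, for nilpotent variables, in \cite{Ga24,NSY25}.

\begin{notation}\label{not:F}
Fix $r\ge1$, and let $M$ be a finitely generated $A^s$-module. For an injection $\alpha:S\to S'$, put
\[
\alpha_\sharp(m)=x_{S'\setminus\alpha(S)}^{\,r-1}\,\alpha_*(m).
\]
Give $(M_S)_{(r-1)|S|+e}$ the new degree $e$. The maps $\alpha_\sharp$ then define another $A^s$-module $M^\sharp$, which need not be finitely generated. For $\delta\in\bz$, let $F_\delta M$ be the submodule of $M^\sharp$ generated by its elements of width at most $\delta$. Explicitly,
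\[
F_\delta M_S=\sum_{U\subseteq S,\ |U|\le\delta}A^s_S\cdot\big(x_{S\setminus U}^{\,r-1}*M_U\big).
\]
This submodule is finitely generated, since each $M_U$ is a finite $A^s_U$-module. Note that $F_{-1}M=0$, and $F_\delta M_n=M_n$ for $\delta\ge n$.
\end{notation}

Here is the Artin--Rees lemma for this filtration.

\begin{lemma}\label{lem:AR}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of finitely generated $A^s$-modules. For every $\delta$, the map $F_\delta M\to F_\delta M''$ is surjective, and there is $\delta'$ such that
\[
F_\delta M'_n\subseteq M'_n\cap F_\delta M_n\subseteq F_{\delta'}M'_n\quad\text{for all }n.
\]
\end{lemma}

\begin{proof}
Only the last inclusion needs an argument. The module $(M')^\sharp\cap F_\delta M$ is a submodule of the finitely generated module $F_\delta M$. Hence it is generated in width at most some $\delta'$.
\end{proof}

As in \cite[Lem.~2.5]{DGPPS}, the Artin--Rees property is applied to the homology of a complex of quotients.

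\begin{notation}\label{not:K}
Fix also $l\ge1$. Consider the Koszul cochain complex of $M_n$ on the $l$th powers of all variables $y$ of $A^s_n$. Its differential is $\sum_y\varepsilon_y\wedge y^l$, where $\deg\varepsilon_y=-l$. Let $K_e(M)_n$ be its component of degree $(r-1)n+e$ in the original grading, and let $K_e(F_\delta M)_n$ be the subcomplex with coefficients in $F_\delta M_n$. Set
\[
Q_{e,\delta}(M)_n=\frac{K_e(M)_n}{K_e(F_\delta M)_n}
\qquad\text{and}\qquad
Q_e(M)=\varinjlim_\delta\prod_{n\ge0}Q_{e,\delta}(M)_n .
\]
For a bounded complex $M$, the same symbols denote the total complexes. Call $M$ \emph{good} if, for all $i,e,\delta$, there is $\delta'\ge\delta$ such that
\begin{equation}\label{eq:good}
H^i\big(Q_{e,\delta}(M)_n\big)\longrightarrow H^i\big(Q_{e,\delta'}(M)_n\big)
\end{equation}
is zero for all $n$. Call $M$ \emph{$r$-bounded} if there is $c$ such that, for all $n\gg0$, one has $H^i_{\fm}(M_n)_u=0$ for every $i$ and every $u>(r-1)n+c$.
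\end{notation}

\begin{lemma}\label{lem:good}
The functors $Q_e$ are exact, and $M$ is good if and only if every $Q_e(M)$ is acyclic. Consequently, extensions and bounded complexes of good modules are good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:AR}, the sequence
\[
0\to M'/(M'\cap F_\delta M)\to M/F_\delta M\to M''/F_\delta M''\to0
\]
is exact, and the filtrations $M'\cap F_\delta M$ and $F_\delta M'$ are cofinal uniformly in $n$. Products and direct limits of vector spaces are exact, so $Q_e$ is exact.

If $M$ is good, then clearly $Q_e(M)$ is acyclic. Suppose instead that, for some $i,e,\delta$, no $\delta'$ works. The target of \eqref{eq:good} vanishes for $n\le\delta'$. So we can choose $\delta_1<n_1<\delta_2<n_2<\cdots$ and classes in $H^i(Q_{e,\delta}(M)_{n_j})$ which are still non-zero at stage $\delta_j$. Together they define a non-zero class in $H^i(Q_e(M))$.
\end{proof}

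The next result supplies enough good modules.

\begin{proposition}\label{prop:monic}
Let $N$ be a finitely generated $A^s$-module. Suppose $f*N=0$, where $f\in A^s_w$ is homogeneous and $f\equiv x_1^r\cdots x_w^r$ modulo $(t_1,\dots,t_s)$. Then $N$ is $r$-bounded, and it is good for every $l\ge1$.
\end{proposition}

\begin{proof}
Fix $l$, and let $\mathcal C$ be the class of good $r$-bounded modules. It is closed under degree shifts and extensions. We establish two further properties.

(a) \emph{If $x_1^r*N=0$ and every $N_S$ has finite length, then $N\in\mathcal C$.}
Let $N$ be generated in width at most $b$, and let $c$ bound the degrees occurring in $N_0,\dots,N_b$. Then $N_n$ is spanned by elements $\big(\prod_{j\notin U}x_j^{u_j}\big)*m$, where $|U|\le b$, the element $m\in N_U$ is homogeneous, and all $u_j\le r-1$. If exactly $h$ of the $u_j$ are less than $r-1$, this element lies in $F_{b+h}N_n$ and has degree at most $(r-1)n+c-h$. Hence $N$ is $r$-bounded, and $Q_{e,\delta}(N)_n=0$ for all $\delta\ge b+c-e$.

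(b) \emph{Let $\theta$ be an endomorphism of $N$ of degree $h>0$, which acts on each $N_n$ as multiplication by a form $\theta_n$ in the ideal generated by the $l$th powers of the variables. If $\ker\theta$ and $N/\theta N$ lie in $\mathcal C$, then so does $N$.}
Indeed, the long exact sequences give a constant $c$ such that, for $n\gg0$, multiplication by $\theta_n$ is injective on $H^i_{\fm}(N_n)_u$ for all $u>(r-1)n+c$. Since $\theta_n$ acts locally nilpotently, these components vanish. Next, Lemma~\ref{lem:good} shows that $\theta:Q_e(N)\to Q_{e+h}(N)$ is a quasi-isomorphism. Write $\theta_n=\sum_yg_yy^l$ with forms $g_y$. The contraction $\varepsilon_y\mapsto g_y$ is a null-homotopy of $\theta_n$ on the Koszul complex, and it preserves the subcomplex with coefficients in $F_\delta N_n$. So the quasi-isomorphism is null-homotopic, and $Q_e(N)$ is acyclic.

Now let $N$ be as in the statement. The hypothesis passes to subquotients. Apply (b) with $\theta=t_i^l$, and filter the kernel and cokernel by powers of $t_i$. Doing this for each $i$, we may assume that all $t_i$ annihilate $N$. Then the submodules $(x_1^r\cdots x_j^r)*N$, $0\le j\le w$, form a filtration ending in zero. Passing to its factors, we may assume that $x_1^r*N=0$.

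For $a\ge1$, let $\theta^{(a)}$ act on $N_S$ as the $a$th elementary symmetric polynomial in the $x_j^{rl}$, $j\in S$. It commutes with every $\alpha_*$, because $x_j^r\alpha_*(m)=0$ for $j\notin\im\alpha$. If $N$ is generated in width at most $b$, then $\theta^{(a)}$ kills the generators, and hence is zero, for all $a>b$. Applying (b) to $\theta^{(1)},\dots,\theta^{(b)}$ in turn, we may assume that every $\theta^{(a)}$ is zero. Since $x_j^{rl}$ is a root of $\prod_{i\in S}(Y-x_i^{rl})$, it follows that $x_j^{rl|S|}N_S=0$ for $j\in S$. Thus (a) applies.
\end{proof}

In a module of level $r$, the variables of a Vandermonde determinant can serve as the $t_i$.

\begin{lemma}\label{lem:cover}
Let $M$ be a finitely generated $R$-module of level at most $r$, where $r\ge1$. Then there is a morphism $\pi:P\to M$ of finitely generated $R$-modules such that:
\begin{enumerate}[\rm (1)]
\item The cokernel of $\pi$ has level at most $r-1$.
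\item $P$ has level at most $r$, and $\dim P_n\le\dim M_n$ for all $n$.
\item $P$ is $r$-bounded, and it is good for every $l\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Delta_{r+1}^{[w]}*M=0$, and put $s=rw$. Regard $S\mapsto M_{[s]\sqcup S}$ as an $A^s$-module, with $t_1,\dots,t_s$ acting as the variables indexed by $[s]$. Let $N$ be its submodule generated by the elements $\Delta_r^{[w]}*m$. It is finitely generated, since $M$ is. Split the $t_i$ into the $w$ blocks $t^{(h)}$, and put $f_h(x)=\prod_{t_i\in t^{(h)}}(x-t_i)$. Then
\[
\Delta_r(t^{(h)})f_h(x)=\Delta_{r+1}(t^{(h)},x).
\]
Therefore $\big(f_1(x_1)\cdots f_w(x_w)\big)*N=0$, and Proposition~\ref{prop:monic} applies to $N$. Define
\[
P_S=\bigoplus_{\varphi:[s]\hookrightarrow S}N_{S\setminus\im\varphi},
\]
where $x_{\varphi(i)}$ acts as $t_i$ on the summand indexed by $\varphi$. An injection $\alpha$ sends this summand to the one indexed by $\alpha\varphi$, through the structure map of $N$. Thus $P$ is a finitely generated $R$-module.

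The bijections $[s]\sqcup(S\setminus\im\varphi)\to S$ induce a morphism $\pi:P\to M$. Its image is $\Delta_r^{[w]}*M$, which gives (1). It is injective on each summand, and $\Delta_{r+1}^{[w]}*N=0$, which gives (2). Finally, $P_n$ is a sum of copies of $N_{n-s}$ with the variables renamed, and $F_\delta P_n$ is the corresponding sum of copies of $F_{\delta-s}N_{n-s}$. So $Q_{e,\delta}(P)_n$ is a sum of copies of $Q_{e+(r-1)s,\,\delta-s}(N)_{n-s}$, compatibly with changes of $\delta$. This proves (3).
\end{proof}

The Koszul differential does not commute with adjoining a variable, but it fails to do so in a controlled way.

\begin{definition}
For an injection $\alpha:[a]\to[n]$ and $j\in[n]\setminus\im\alpha$, let $\alpha_j$ extend $\alpha$ by $a+1\mapsto j$. Let $V$ and $W$ be FI-modules. A sequence of linear maps $\phi_n:V_n\to W_n$ is \emph{admissible} if, for every $a$ and $v\in V_a$, there is $v'\in W_{a+1}$ such that
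\begin{equation}\label{eq:adm}
\phi_n(\alpha_*v)=\alpha_*\phi_a(v)+\sum_{j\notin\im\alpha}(\alpha_j)_*v'
\end{equation}
for all $n$ and $\alpha$. Morphisms of FI-modules are admissible, and so are linear combinations and block matrices of admissible maps.
\end{definition}

The next theorem is our counterpart of \cite[Thm.~2.6]{DGPPS}. It describes the local cohomology near degree $(r-1)n$ by finitely generated data.

\begin{theorem}\label{th:interpret}
Let $M$ be a finitely generated $R$-module of level at most $r$, where $r\ge1$. Then $M$ is $r$-bounded. Moreover, given $i\ge0$ and $e\in\bz$, there are finitely generated FI-modules $C^j\subseteq D^j$, $j\in\bz$, forming a subcomplex and a complex with admissible differentials, such that
\[
H^i_{\fm}(M_n)_{(r-1)n+e}\cong\im\big(H^i(C_n)\to H^i(D_n)\big)\quad\text{for all }n\gg0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:level}, there is $d$ with $\dim M_n\le d$ for all $n$. Put $Z^0=M$. For $0\le j\le d+1$, choose $\pi_j:P^{-j}\to Z^j$ as in Lemma~\ref{lem:cover}, and put $Z^{j+1}=\ker\pi_j$. All these modules have level at most $r$ and dimensions at most $d$. We obtain a complex
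\[
P:\quad 0\to P^{-d-1}\to\cdots\to P^0\to0
\]
which is $r$-bounded, and good for every $l$.

Let $\widetilde P$ be this complex augmented by $M$ in cohomological degree $1$. Its cohomology consists of the cokernels of the $\pi_j$, together with $Z^{d+2}$ in degree $-d-1$. As $\dim Z^{d+2}_n\le d$, the last module contributes nothing to $H^j_{\fm}(\widetilde P_n)$ for $j\ge0$. The cokernels vanish for $n\gg0$ if $r=1$, and otherwise they are $(r-1)$-bounded by induction on $r$. So there is $c'$ such that, for all $n\gg0$,
\begin{equation}\label{eq:compare}
H^j_{\fm}(P_n)_u\cong H^j_{\fm}(M_n)_u\quad\text{for } j\ge0\text{ and }u>(r-2)n+c'.
\end{equation}
In particular, $M$ is $r$-bounded.

Let $c$ be a constant witnessing that $P$ is $r$-bounded. Choose $l\ge1$ with $l>c-e$, and put $u=(r-1)n+e$. The Koszul complex of $P_n$ on $x_1^l,\dots,x_n^l$ has cohomology of finite length. Tensoring it with the \v Cech complex $\check C$ of $\fm$ therefore does not change its cohomology. In the tensor product, the part of exterior degree $a$ is a sum of cohomological shifts of $(P_n\otimes\check C)(al)$. For $a\ge1$ and $n\gg0$, this is acyclic in degree $u$, by the choice of $l$. Only $a=0$ remains, so \eqref{eq:compare} gives
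\begin{equation}\label{eq:koszul}
H^i_{\fm}(M_n)_u\cong H^i_{\fm}(P_n)_u\cong H^i\big(K_e(P)_n\big)\quad\text{for all }n\gg0.
\end{equation}

Since $P$ is good and $F_{-1}P=0$, there is $\delta$ such that $H^i(K_e(P)_n)\to H^i(Q_{e,\delta}(P)_n)$ is zero for all $n$. Choose $\delta'\ge\delta$ such that $H^{i-1}(Q_{e,\delta}(P)_n)\to H^{i-1}(Q_{e,\delta'}(P)_n)$ is also zero for all $n$. Set $C=K_e(F_\delta P)$ and $D=K_e(F_{\delta'}P)$. The first choice makes $H^i(C_n)\to H^i(K_e(P)_n)$ surjective. By the second, its kernel equals the kernel of $H^i(C_n)\to H^i(D_n)$. With \eqref{eq:koszul}, this yields the required isomorphism.

Each term of $C$ or $D$ is a finite sum of FI-modules $S\mapsto\bigwedge^b(k^S)\otimes(L_S)_h$, where $L$ is a finitely generated $R$-module under the maps $\alpha_\sharp$, and $b,h$ are fixed. A monomial of bounded degree involves boundedly many variables, so these FI-modules are finitely generated. The differentials of $P$ induce morphisms of FI-modules. The Koszul differential satisfies \eqref{eq:adm} with $v'=\varepsilon_{x_{a+1}}\wedge x_{a+1}^l\bar v$, where $\bar v$ is the image of $v$ under $[a]\subseteq[a+1]$ for this FI-structure. Hence the total differentials are admissible.
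\end{proof}

It remains to compute ranks of admissible maps. In positive characteristic we use a variant of the designs which Beame--Riis \cite{BR98} constructed for the pigeonhole principle. Let $\Omega=\Omega^+\sqcup\Omega^-$ be a finite set. A \emph{matching} is a set of disjoint pairs, each with one element of either sign. The \emph{status} of an element is its partner, or the fact that it has none.

\begin{lemma}\label{lem:design}
Suppose $\chr k=p>0$, and let $b\ge0$. There are a set $\Omega$ with $|\Omega^+|-|\Omega^-|=p^b$ and weights $\mu(\sigma)\in\mathbb F_p$ on its matchings, of total sum $1$, with the following property. If $v\in\Omega$, and $g(\sigma)\in\mathbb F_p$ depends only on the statuses of a fixed set of fewer than $b$ elements other than $v$, then
\[
\sum_{\sigma:\ v\text{ is unmatched}}\mu(\sigma)g(\sigma)=0.
\]
\end{lemma}

\begin{proof}
For $b=0$, take one positive element; the condition is vacuous. Suppose $\Omega$ works for $b$. Let $\Theta$ have $p+1$ positive elements and one negative element $o$, and give $\Omega\times\Theta$ the product signs. Choose a matching $\sigma$ of $\Omega$, and a positive $y_x\in\Theta$ for every $x\in\Omega$. Give this choice the weight $\mu(\sigma)$. The weights sum to $(p+1)^{|\Omega|}=1$. If $\sigma$ matches $x$ with $x'$, match $(x,y)$ with $(x',y)$ for all $y$. If $x$ is unmatched, match $(x,y_x)$ with $(x,o)$. A matching of $\Omega\times\Theta$ receives the total weight of the choices producing it.

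The element $v=(x,y)$ is unmatched exactly when $x$ is unmatched, $y$ is positive, and $y_x\ne y$. Let $g$ depend on at most $b$ other elements. If none of them has first coordinate $x$, then $g$ does not depend on $y_x$, and summing over $y_x\ne y$ gives a factor $p$. Otherwise they have fewer than $b$ first coordinates different from $x$. In that case, for every fixed choice of all the $y_{x'}$, the sum over $\sigma$ vanishes by the property of $\Omega$.
\end{proof}

The characteristic zero part of the next proof is interpolation in the sense of Deligne \cite{De07}; see \cite{RSW20} for a closely related statement. Periodicity modulo powers of $p$ in similar problems goes back to Ajtai \cite{Aj94}, Nagpal \cite{Np15} and Harman \cite{Ha15}.

\begin{theorem}\label{th:rank}
Let $\phi$ be an admissible map between finitely generated FI-modules $V$ and $W$. Then $\rank\phi_n$ is $p$-polynomial.
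\end{theorem}

\begin{proof}
Let $T^a$ be the FI-module for which $T^a_S$ has as a basis the injections $[a]\to S$. Choose a surjection $G\to V$ and a presentation $G'\to G''\to W\to0$, where $G,G',G''$ are finite sums of modules $T^a$. For each chosen generator $v$ of $V$, lift $\phi_a(v)$ and $v'$ to $G''$. Then \eqref{eq:adm} defines a lift $G_n\to G''_n$ of $\phi_n$, and
\[
\rank\phi_n=\rank(G_n\oplus G'_n\to G''_n)-\rank(G'_n\to G''_n).
\]
Both maps on the right are block matrices whose blocks are fixed linear combinations of operators $\beta^*$ and $\beta^*\circ\tau$. Here $\beta$ is an injection between fixed finite sets, and
\[
\beta^*(\alpha)=\alpha\beta,\qquad\tau(\alpha)=\sum_{j\notin\im\alpha}\alpha_j .
\]
It suffices to treat one such matrix $\psi$. Adding zero blocks, we regard $\psi_n$ as an endomorphism of $U_n$, where $U$ is a finite sum of modules $T^a$ with $a<b$.

\emph{Characteristic zero.} For $n\ge2b$, the $\Sym(n)$-orbits on pairs of basis elements of $U_n$ are indexed by a set independent of $n$: one records the two summands and the coincidences between the values of the two injections. The indicator matrices of the orbits form a basis of the algebra $E_n$ of equivariant endomorphisms of $U_n$. The number of injections having prescribed coincidences with at most two given ones is a polynomial in $n$. Hence so are the structure constants, the traces of the basis elements, and the coordinates of $\psi_n$.

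By Maschke's theorem, the equation $\psi_n\chi\psi_n=\psi_n$ has a solution $\chi\in E_n$. This equation is the specialization at $\nu=n$ of a fixed linear system over $k[\nu]$. Being solvable at infinitely many points of $k$, the system is solvable over $k(\nu)$. For $n\gg0$, we can therefore choose solutions $\chi_n$ whose coordinates are rational functions of $n$. As $\psi_n\chi_n$ is a projection onto $\im\psi_n$, its trace is $\rank\psi_n$. Thus $g(n)\rank\psi_n=f(n)$ for some $f,g\in k[\nu]$ with $g$ monic. Applying a $\bq$-linear retraction $k\to\bq$, we may assume that $f,g\in\bq[\nu]$. A rational function over $\bq$ with integer values at all large integers is a polynomial.

\emph{Positive characteristic.} A \emph{system} $X$ consists of finite-dimensional spaces $X_S$ for $|S|\le b$, contravariantly functorial maps $\beta^*$ for injections $\beta$, and maps $\tau_j:X_{S\setminus\{j\}}\to X_S$ for $j\in S$ which are compatible with bijections. Define
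\[
(X\otimes Y)_S=\bigoplus_{S=S'\sqcup S''}X_{S'}\otimes Y_{S''},
\]
where $\beta^*$ acts by pulling back the decomposition and both factors, and $\tau_j$ acts as $\tau_j\otimes1+1\otimes\tau_j$. Isomorphism classes of systems, with $\oplus$ and $\otimes$, generate a commutative Grothendieck ring. The matrix $\psi$ can be evaluated on any system, and its rank is an additive function on this ring.

Let $X(n)_S$ have as a basis the injections $S\to[n]$, with $\beta^*$ given by composition and $\tau_j$ by the sum of all extensions. The value of $\psi$ on $X(n)$ is $\psi_n$. Since $X(n)\otimes X(n')\cong X(n+n')$, the class of $X(n)$ is $\xi^n$, where $\xi=[X(1)]$.

Take $\Omega$ from Lemma~\ref{lem:design}. Put $q=p^b$ and $n_0=|\Omega^-|$. For injections $\alpha:S\to\Omega^-$ and $\alpha':S\to\Omega^+$, let $c(\alpha,\alpha')$ be the total weight of the matchings which pair $\alpha(j)$ with $\alpha'(j)$ for every $j\in S$. Fix $j\in S$. By the lemma, summing $c(\alpha,\alpha')$ over the possible values of $\alpha'(j)$ gives the value of $c$ on the restrictions to $S\setminus\{j\}$. The same holds for summation over $\alpha(j)$. These two identities say that the matrix $c$ and its transpose define morphisms of systems
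\[
\kappa:X(n_0)\to X(n_0+q)\quad\text{and}\quad\kappa':X(n_0+q)\to X(n_0).
\]
Both are the identity of $k$ for $S=\emptyset$. Fitting's lemma for $\kappa'\kappa$ and $\kappa\kappa'$ now gives $X(n_0)\cong Z\oplus Y$ and $X(n_0+q)\cong Z\oplus Y'$ with $Y_\emptyset=Y'_\emptyset=0$. A product of $b+1$ systems vanishing at $\emptyset$ is zero. Therefore
\[
\xi^{(b+1)n_0}(\xi^q-1)^{b+1}=([Y']-[Y])^{b+1}=0.
\]
So the $(b+1)$st difference of $\rank\psi_n$ with step $q$ vanishes for $n\ge(b+1)n_0$, as required.
\end{proof}

The preceding results combine to give the main theorem.

\begin{theorem}\label{th:main}
With {\rm Setup~\ref{setup}}, let $M$ be a finitely generated $R$-module such that $\dim M_n$ is bounded and $M_n\ne0$ for infinitely many $n$. Then $M$ has finite level $r\ge1$, and:
\begin{enumerate}[\rm (1)]
\item For all $i$ and $e$, the function $\dim_kH^i_{\fm}(M_n)_{(r-1)n+e}$ is $p$-polynomial.
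\item The function $\reg(M_n)-(r-1)n$ is eventually periodic, with period a power of $p$. In particular, it is eventually constant if $\chr k=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $r$ and $c_0$ from Proposition~\ref{prop:lower}, and let $d$ bound $\dim M_n$. The level $r'$ of $M$ satisfies $1\le r'\le r$. By Theorem~\ref{th:interpret}, there is $c$ such that $H^i_{\fm}(M_n)_u=0$ for $u>(r'-1)n+c$ and $n\gg0$. Thus $(r-1)n+c_0\le\reg(M_n)\le(r'-1)n+c+d$, which forces $r'=r$.

(1) Take $C\subseteq D$ from Theorem~\ref{th:interpret}. Let $Z_n\subseteq C^i_n$ be the cocycles, and let $B_n\subseteq D^i_n$ be the coboundaries. For $n\gg0$, the dimension in question is $\dim_k(Z_n+B_n)-\dim_kB_n$. The map
\[
\Phi:C^i\oplus D^{i-1}\to C^{i+1}\oplus D^i,\qquad(v,w)\mapsto(\partial v,\ v+\partial w),
\]
is admissible. The image of $\Phi_n$ projects onto $\partial C^i_n$ with kernel $Z_n+B_n$. Hence the dimension equals
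\[
\rank\Phi_n-\rank(\partial|_{C^i_n})-\rank(\partial|_{D^{i-1}_n}),
\]
which is $p$-polynomial by Theorem~\ref{th:rank}.

(2) For $n\gg0$, the number $\reg(M_n)-(r-1)n$ is the largest $i+e$ such that $H^i_{\fm}(M_n)_{(r-1)n+e}\ne0$. By the bounds above, only the finitely many pairs with $0\le i\le d$ and $c_0-d\le e\le c$ need to be considered. By (1), there is a power $q$ of $p$ such that, on each residue class modulo $q$, each of these components is either eventually zero or eventually non-zero. So the largest $i+e$ is eventually constant on each class.
\end{proof}

The two characteristics really do behave differently.

\begin{example}\label{ex:p}
Let $E_n=\bigoplus_{i=1}^n\big(R_n/(x_j:j\ne i)\big)e_i$, with $\deg e_i=0$. Let $M_n$ agree with $E_n$ in positive degrees and have a basis $m_1,\dots,m_n$ in degree zero. Set $x_im_i=0$, and $x_im_j=x_ie_i$ for $i\ne j$. Relabelling the indices makes $M$ a finitely generated $R$-module. The $R_n$-linear map $M_n\to E_n$ which is the identity in positive degrees and sends $m_j$ to $\sum_{i\ne j}e_i$ has determinant $\pm(n-1)$ in degree zero. If $n-1\ne0$ in $k$, then $\reg(M_n)=\reg(E_n)=0$. Otherwise its cokernel gives $H^1_{\fm}(M_n)_0\ne0$, and $\reg(M_n)=1$.
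\end{example}

\section{Applications}\label{sec:appl}

We now specialize to chains of ideals, writing $\beta_{i,j}$ for graded Betti numbers. In characteristic zero, part (1) below extends the regularity theorems of Murai \cite{Mu20} and Raicu \cite{Ra21} from monomial ideals to all homogeneous ideals.

\begin{theorem}\label{th:appl}
Let $I$ be a non-zero symmetric chain of proper ideals. Then $R/I$ has level $\omega=\omega(I)$. Set $\rho_n=\reg(R_n/I_n)$. If $\chr k=0$, then:
\begin{enumerate}[\rm (1)]
\item There is an integer $c$ such that $\reg(I_n)=(\omega-1)n+c$ for all $n\gg0$.
\item There is $i\ge0$ such that, for all $n\gg0$, the last non-zero entry in the last row of the Betti table of $R_n/I_n$ is $\beta_{n-i,\,n-i+\rho_n}$. This entry is eventually a polynomial in $n$.
\item For fixed $i$ and $j$, the number $\beta_{n-i,\,n-i+j}(R_n/I_n)$ is eventually a polynomial in $n$. If $\omega=1$, then $\depth(R_n/I_n)$ is eventually constant, so $\pd(R_n/I_n)$ is eventually linear.
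\item For a finitely generated $R$-module $L$ and $i\ge0$, the modules $\Tor_i^{R_n}(R_n/I_n,L_n)$ either vanish for all $n\gg0$, or have eventually linear regularity with slope at most $\omega-1$.
\end{enumerate}
If $\chr k=p>0$, each assertion holds on every residue class modulo a suitable power of $p$.
\end{theorem}

\begin{proof}
Transporting $I_n$ along bijections, and putting $I_\emptyset=0$, we regard $I$ as a submodule of $R$. Set $M=R/I$. By Lemma~\ref{lem:level}, the level $r$ of $M$ is at most $\omega$, and $\dim M_n$ is bounded. Conversely, the chain contains some $\Delta_{r+1}^{[w]}$, which has degree $r$ in each variable. Hence $r=\omega$. Since $\reg(I_n)=\rho_n+1$ for $n\gg0$, Theorem~\ref{th:main} gives (1), and also Theorem~\ref{th:intro}. In positive characteristic, the arguments below are to be read on residue classes.

(2) Let $i$ be the least integer with $H^i_{\fm}(M_n)_{\rho_n-i}\ne0$. By Theorem~\ref{th:main}, it is eventually independent of $n$, and the dimension of this component is eventually polynomial. We use the standard relation between local cohomology and extremal Betti numbers (cf.~\cite{BCP99}), which comes from the spectral sequence
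\[
E_1^{a,b}=\textstyle\bigwedge^a(k^n)\otimes H^b_{\fm}(M_n)_{u+a}\ \Longrightarrow\ \Tor^{R_n}_{n-a-b}(M_n,k)_{u+n}.
\]
Its terms vanish if $u+a+b>\rho_n$, and also if $u+a+b=\rho_n$ and $b<i$. Therefore $\beta_{j,j+\rho_n}=0$ for $j>n-i$, and $\beta_{n-i,\,n-i+\rho_n}=\dim_kH^i_{\fm}(M_n)_{\rho_n-i}$.

(3) This Betti number is the dimension of the $i$th Koszul cohomology of $M_n$ on $x_1,\dots,x_n$ in degree $j-i$. In a fixed degree, the Koszul complex consists of finitely generated FI-modules under the maps $\alpha_*$, and its differentials are admissible, as in the proof of Theorem~\ref{th:interpret}. So Theorem~\ref{th:rank} applies. The depth of $M_n$ is the least $i$ for which some $\beta_{n-i,\,n-i+j}$ is non-zero. One need only consider $0\le i\le\dim M_n$ and $0\le j\le\rho_n$. When $\omega=1$, both ranges are bounded, and hence the depth stabilizes.

(4) By noetherianity, $L$ has a resolution by finite sums of degree shifts of the modules $R\otimes_kT^a$, which are free over $R_n$ for each $n$. Reducing it modulo $I$ shows that the Tor modules form a finitely generated $R$-module. This module is annihilated by $I$, so its level is at most $\omega$. Lemma~\ref{lem:level}.(2) and Theorem~\ref{th:main} finish the proof.
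\end{proof}

\end{document}
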